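\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\divergence}{div}

\title[Infinitely many equivariant minimal hypersurfaces]{A short proof of the infinite existence of equivariant minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

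\begin{abstract}
Let a compact Lie group $G$ act isometrically on a closed manifold, with all orbits of codimension between $3$ and $7$. X.~Li and T.~Wang proved that every $G$-homology class contains infinitely many embedded minimal $G$-hypersurfaces, unless infinitely many minimal $G$-hypersurfaces have no invariant unit normal. We give a shorter proof. A single extremal choice replaces the multi-stage cutting algorithm, and min-max theory is applied only to smooth closed manifolds. A strict inequality between consecutive widths makes all information about multiplicities unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

By the min-max theory of Almgren \cite{Alm}, Pitts \cite{Pitts} and Schoen--Simon \cite{SS}, a closed Riemannian manifold of dimension between $3$ and $7$ has at least one closed embedded minimal hypersurface. In dimension three, Yau predicted many more.

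\begin{conjecture}[Yau \cite{Yau}]
In a closed Riemannian three-manifold, the number of closed immersed minimal surfaces is infinite.
\end{conjecture}

Marques--Neves \cite{MN} proved this when any two minimal hypersurfaces meet, and Irie--Marques--Neves \cite{IMN} proved it for generic metrics; see also Zhou \cite{Zhou}. The general case is due to Song \cite{Song}. He cuts the manifold down to a core, attaches cylindrical ends to it, and compares the growth of the resulting widths with the areas available in the core.

Now let a compact Lie group $G$ act isometrically on a closed connected manifold $(M^{n+1},g)$, with
\begin{equation}\tag{$\star$}\label{star}
3\le \codim(G\cdot x)\le 7\qquad\text{for all }x\in M.
\end{equation}
T.~Wang \cite{W22,W24,W25,W26} developed min-max theory in this setting and posed the following refinement.

\begin{conjecture}[\cite{W26}]\label{conj}
Each $G$-homology class of $M$ is represented by infinitely many closed embedded $G$-invariant minimal hypersurfaces.
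\end{conjecture}

For classes of local $G$-boundaries, he proved it for $G$-bumpy metrics and for metrics of positive Ricci curvature \cite{W26}. X.~Li and T.~Wang \cite{LW} then treated arbitrary invariant metrics. Our purpose is to simplify the proof of their theorem.

\subsection{Statement of the main result}

An invariant mod $2$ cycle $T$ of codimension one is a \emph{local $G$-boundary} if it bounds an invariant set near each orbit. Its \emph{$G$-homology class} $[T]^G$ consists of the cycles $T+\bd\Omega$ with $\Omega$ invariant. The classes of local $G$-boundaries form a group $\mc H^G(M;\mb Z_2)$. A \emph{minimal realization} of a class is a closed embedded minimal $G$-hypersurface belonging to it. A $G$-connected $G$-hypersurface is \emph{$(G,2)$-sided} if it has an invariant unit normal, and \emph{$(G,1)$-sided} otherwise.

\begin{theorem}[Li--Wang {\cite[Theorem 1.6]{LW}}]\label{main}
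Let a compact Lie group $G$ act isometrically on a closed connected Riemannian manifold $(M^{n+1},g)$, and assume \eqref{star}. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $M$ has infinitely many closed embedded minimal $G$-hypersurfaces that are $G$-connected and $(G,1)$-sided;
\item[(ii)] every $\alpha\in\mc H^G(M;\mb Z_2)$ has infinitely many minimal realizations.
\end{itemize}
In either case $M$ has infinitely many closed embedded minimal $G$-hypersurfaces.
\end{theorem}

No result of \cite{LW} or \cite{Song} is used. Besides classical geometric measure theory, we quote only the existence, compactness and growth statements of equivariant min-max theory on \emph{closed} manifolds (Theorem \ref{minmax}). These are inputs to \cite{LW} as well. We do not need free boundary min-max theory, varifolds in a Lipschitz limit metric, or the parity of multiplicities. The trivial class requires no separate treatment.

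\subsection{Further questions}

We do not decide whether alternative (i) can be dropped, as Conjecture \ref{conj} predicts. The proof does restrict a possible counterexample. If a class has only finitely many minimal realizations, then one of them is disjoint from infinitely many pairwise intersecting $(G,1)$-sided minimal hypersurfaces (Remark \ref{sharper}).

\subsection{Overview of proof}

As in \cite{LW}, the general plan is Song's: find a core, attach cylinders, and count. Suppose that (i) fails and that $\alpha$ has finitely many minimal realizations. We change each of the three steps.

\emph{The core.} Li and Wang observed that disjoint homologous minimal hypersurfaces produce new realizations. In the same way, a minimal $G$-hypersurface containing a realization of $\alpha$ has a bounded number of $G$-components. We cut once, along as many components of such a hypersurface as possible, subject to leaving a piece $U$ with contracting boundary. Comparing areas shows that the minimal hypersurfaces in $U$ relevant to $\alpha$ are $G$-connected and finite in number (Proposition \ref{core}). Their weighted areas therefore form a finite union $S$ of arithmetic progressions.

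\emph{Confinement.} We extend the metric smoothly beyond the boundary of $U$ and prescribe the area elements of the slices by a conformal factor. The factors converge in $C^1$, so confinement follows at once from Allard's compactness theorem and the maximum principle (Lemma \ref{confine}). We close up the ends by reflection. The area of the mirror can be varied without changing the limiting widths, so the mirror does not contribute to them.

\emph{Counting.} Let $A$ be the largest area of a boundary $G$-component, with $A=0$ if $U=M$. Because the boundary is contracting, we can make the cylinders slightly \emph{wider} than it. This gives $w_1,\dots,w_q\in S$ with
\[
w_{p+1}>w_p+A,\qquad w_q\le qA+o(q).
\]
Since the first inequality is strict, the pigeonhole principle gives a contradiction.

The width estimates adapt those of Song, which rest on the Lusternik--Schnirelmann and gluing arguments of Gromov \cite{Gro}, Guth \cite{Guth} and Liokumovich--Marques--Neves \cite{LMN}. The use of mean-concave ends together with White's maximum principle is also Song's. The idea of varying a metric while its widths are trapped in a countable set comes from \cite{IMN}. For $U=M$, the strategy is that of \cite{MN}.

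\section{Preliminaries}

\subsection{Notations}

Hypersurfaces are smooth, embedded, compact and without boundary. They may be disconnected or empty. We write $|\Gamma|$ for the area of $\Gamma$. The prefix ``$G$-'' means invariant, and all metrics are invariant. An invariant set is \emph{$G$-connected} if $G$ permutes its connected components transitively. Its \emph{$G$-components} are the $G$-orbits of its connected components.

A \emph{cycle} is a mod $2$ flat $n$-cycle of finite mass $\mf M$, and we identify a hypersurface with its cycle. We write $\mc C^G(K)$ for the invariant sets of finite perimeter in $K$, with the $L^1$ topology, and $\bd\Omega$ for the mod $2$ boundary of such a set. By the constancy theorem, an invariant cycle supported in a $G$-hypersurface is a union of its $G$-components. See \cite{Simon} for background. We use the following form of the Solomon--White maximum principle.

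\begin{theorem}[{\cite[Theorem 4]{White}}]\label{SW}
Let $K^{n+1}$ be a smooth Riemannian manifold, not necessarily complete, with connected minimal boundary. Let $V$ be an $n$-varifold in $K$ such that $\delta V(X)\ge0$ for all compactly supported $X$ pointing weakly inward along $\bd K$. If $\spt V$ meets $\bd K$, then it contains $\bd K$. If moreover $V$ is stationary and integral, then $\spt V\setminus\bd K$ is closed.
\end{theorem}

\subsection{Equivariant hypersurfaces}

\begin{lemma}\label{finite}
The group $\widetilde{\mc H}$ of all invariant cycles in $M$, modulo $\bd\mc C^G(M)$, is finite.
\end{lemma}

\begin{proof}
Since $H_n(M;\mb Z_2)$ is finite, it suffices to consider invariant cycles $T=\bd\Omega$, with $\Omega$ not necessarily invariant. Each element of $G$ maps $\Omega$ to itself or to its complement. This defines a continuous homomorphism $G\to\mb Z_2$, which depends additively on $T$ and is trivial exactly when $\Omega$ is invariant. A compact Lie group has finitely many such homomorphisms.
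\end{proof}

\begin{definition}
A \emph{region} is a $G$-component $U$ of $M\setminus C$, where $C$ is a minimal $G$-hypersurface. Its intrinsic completion $\widehat U$ is a compact $G$-manifold with minimal, possibly empty, boundary. The $G$-components of $\bd\widehat U$ are the \emph{sides} of $U$. A side $E$ is \emph{contracting} if it has an equivariant collar in $\widehat U$ whose other leaves have nowhere vanishing mean curvature vector pointing towards $E$.
\end{definition}

When $M$ is cut along $C$, a $(G,2)$-sided $G$-component $\Gamma$ of $C$ gives two sides, each of area $|\Gamma|$. A $(G,1)$-sided one gives a single side, of area $2|\Gamma|$. Using the normal exponential map of the sides, we regard $\widehat U$ as a domain in a slightly larger $G$-manifold. There each side is a local $G$-boundary.

The next lemma is standard. The comparison of invariant and unrestricted minimizers goes back to Lawson \cite{Law}.

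\begin{lemma}\label{minimizer}
Let $U$ be a region, possibly $M$, and let $T_0$ be a local $G$-boundary supported in $\widehat U$. Among the cycles $T_0+\bd\Omega$ with $\Omega\in\mc C^G(\widehat U)$ there is one of least mass. It is a disjoint union of some sides of $U$ and a minimal $G$-hypersurface in $U$.
\end{lemma}

\begin{proof}
A minimizer $T$ exists by compactness. In a small tube about any orbit, $T$ bounds an invariant set $\Omega'$. After complementing if necessary, $\Omega'\subset\widehat U$. Minimize perimeter among all subsets of $\widehat U$ that agree with $\Omega'$ outside a smaller tube. The solutions are closed under unions and limits, so there is a largest one, and it is invariant. Hence $\Omega'$ is itself a solution.

The singular set of $T$ in $U$ thus has codimension at least $8$ in $M$. Being invariant, it is empty by \eqref{star}. Near $\bd\widehat U$, the cycle $T$ is a $C^1$ hypersurface, by regularity for the perimeter problem with a smooth obstacle (see \cite[Theorem 1.3]{HI}). By Theorem \ref{SW} it contains each connected component of $\bd\widehat U$ that it meets.
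\end{proof}

\begin{lemma}\label{chamber}
Let $W$ be a region containing no nonempty minimal $G$-hypersurface. If a side $E$ of $W$ is not contracting, then every other side of $W$ has area strictly less than $|E|$. In particular, all other sides are contracting.
\end{lemma}

\begin{proof}
We foliate a collar of $E$ as in \cite{BBN,Song}. Let $H(f)$ be the mean curvature of the graph of $f$ in the inward normal direction, and let $L=DH(0)$ be the Jacobi operator, with principal part $-\Delta$. As $E$ is $G$-connected, the invariant eigenfunctions for the lowest eigenvalue $\mu$ of $L$ are the multiples of one function $\varphi>0$.

If $\mu\ne0$, put $f_t=t\varphi$, so that $H(f_t)=t\mu\varphi+O(t^2)$. If $\mu=0$, then $(z,c)\mapsto Lz-c\varphi$ is an isomorphism from $\{z\in C^{2,1/2}_G(E):z\perp\varphi\}\times\mb R$ onto $C^{0,1/2}_G(E)$, where the subscript denotes invariant functions. The implicit function theorem then gives a smooth family of invariant functions $f_t=t\varphi+O(t^2)$ with $H(f_t)=c(t)\varphi$.

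In both cases the graphs $E_t$ of $f_t$, for small $t>0$, lie in $W$ and foliate a collar of $E$. None of them is minimal, so their mean curvatures all have the same strict sign. Since $E$ is not contracting, the mean curvature vectors point away from $E$. Hence $|E_t|<|E|$.

Let $T=E+\bd\Omega$ be the minimizer from Lemma \ref{minimizer}, so that $\mf M(T)<|E|$. By hypothesis $T$ is a union of sides. Thus $\Omega$ has no boundary in the $G$-connected set $W$, and $\Omega$ is empty or all of $\widehat W$. As $T\neq E$, we get $T=\bd\widehat W\setminus E$, and the lemma follows.
\end{proof}

\subsection{Equivariant widths}

Let $(K,h)$ be a compact $G$-manifold, possibly with boundary. Let $X$ be a finite simplicial complex and $\widetilde X\to X$ a double cover, with involution $x\mapsto-x$ and class $\lambda\in H^1(X;\mb Z_2)$. A \emph{$p$-sweepout} of $K$ is a continuous family $(\Omega_x)_{x\in\widetilde X}$ in $\mc C^G(K)$ such that $\lambda^p\ne0$ and $\Omega_{-x}=K\setminus\Omega_x$. We also require that mass does not concentrate on orbits: the perimeter of $\Omega_x$ in the $r$-tube about an orbit tends to $0$ with $r$, uniformly in $x$ and in the orbit.

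Given a $G$-hypersurface $\Gamma_0\subset\interior K$ that is a local $G$-boundary, set
\[
\omega_p(K,h)=\inf_{p\text{-sweepouts}}\ \sup_x\ \mf M_h\big((\Gamma_0+\bd\Omega_x)\llcorner\interior K\big).
\]
We suppress $\Gamma_0$ from the notation. The width is nondecreasing in $p$, and also in $K$, since sweepouts can be restricted. If $h\le c^2h'$, then $\omega_p(K,h)\le c^n\omega_p(K,h')$.

For closed $G$-connected $K$, the map $\Omega\mapsto\Gamma_0+\bd\Omega$ is the nontrivial double cover of $[\Gamma_0]^G$. So $\omega_p(K,h)$ is the $p$-th width of this class as defined in \cite{W26}. We then say that a varifold $V$ \emph{attains} $\omega_p(K,h)$ if it is a varifold limit of cycles in $[\Gamma_0]^G$ and
\[
V=\sum_i m_i\Gamma_i,\qquad \sum_i m_i|\Gamma_i|_h=\omega_p(K,h),
\]
where the $m_i$ are positive integers and the $\Gamma_i$ are finitely many disjoint $G$-connected $h$-minimal $G$-hypersurfaces. Taking a flat limit of the approximating cycles, we obtain
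\begin{equation}\label{support}
\spt(\Gamma_0+\bd\Omega)\subset\spt V\qquad\text{for some }\Omega\in\mc C^G(K).
\end{equation}

\begin{theorem}[Wang]\label{minmax}
Let $G$ be any compact Lie group, $K$ a closed $G$-connected manifold satisfying \eqref{star}, and $\Gamma_0$ as above.
\begin{itemize}
\item[(a)] For each $p\geq 1$ and each invariant metric $h$, equivariant min-max produces a varifold $V_{p,h}$ attaining $\omega_p(K,h)$.
\item[(b)] If $h_j\to h$ smoothly, then a subsequence of $V_{p,h_j}$ converges to a varifold attaining $\omega_p(K,h)$.
\item[(c)] For fixed $h$, we have $\omega_p(K,h)=O(p^{1/3})$.
\end{itemize}
\end{theorem}

For $\Gamma_0=\emptyset$, parts (a) and (b) come from \cite[Corollary 1.6 and Theorem 1.5]{W24}; see also \cite[Theorem 3.13]{W25}. For general $\Gamma_0$, see \cite[Sections 1.2 and 5]{W26}, with Remark 1.6 there for compactness. Part (c) follows from \cite[Theorem 1.5]{W25}, since $\Gamma_0$ changes the widths by at most $|\Gamma_0|_h$. These references take $K$ connected, and one reduces to that case by passing to a connected component and its stabilizer. They place no restriction on orbit types, so reflections are allowed. We use neither the index bounds nor the multiplicity one theorem proved there.

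Say that $\Omega$ \emph{divides} an open set $Q$ if it occupies between one third and two thirds of the volume of $Q$.

\begin{lemma}\label{divide}
\begin{itemize}
\item[(a)] Let $Q\subset K$ be nonempty, open and invariant. Every $(p+1)$-sweepout of $K$ has a subfamily that is a $p$-sweepout and whose members all divide $Q$.
\item[(b)] Let $E$ be a closed $G$-connected Riemannian $n$-manifold. An invariant set dividing the product $E\times(0,\ell)$ has relative perimeter at least $|E|-C/\ell$, where $C$ depends only on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $f(x)=\operatorname{Vol}(\Omega_x\cap Q)/\operatorname{Vol}(Q)-\frac12$ is continuous and odd. Subdivide $X$ so that $f$ varies by at most $\frac16$ on each simplex of $\widetilde X$. Let $Y$ be the union of the closed simplices of $X$ over which $f$ has a zero, and let $Z$ be the union of the others. The sign of $f$ trivializes the cover over $Z$, so $\lambda|_Z=0$. As $X=Y\cup Z$ and $\lambda^{p+1}\neq0$, the relative cup product gives $\lambda^p|_Y\ne0$. Take the subfamily over $Y$.

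(b) Let $P$ be the relative perimeter. We may assume $P\le|E|$. Let $f(t)$ be the fraction of $E\times\{t\}$ occupied by the set. By invariance, this fraction is the same in every connected component of $E$. Slicing and the isoperimetric inequality in these components give
\[
\int_0^\ell f(1-f)\,dt\le C_1P\le C_1|E|.
\]
Both $\int f$ and $\int(1-f)$ are at least $\ell/3$. So the essential infima of $1-f$ and of $f$ are at most $3C_1|E|/\ell$. Finally, $P$ is at least $|E|$ times the total variation of $f$, which is at least $1-6C_1|E|/\ell$.
\end{proof}

\section{Confined equivariant min-max with strict gaps}

In this section $U$ is a region whose sides are all contracting, and $N=\widehat U$. Let $A$ be the largest area of a side, with $A=0$ if $U=M$.

\subsection{Conformal cylindrical ends}

Assume $\bd N\ne\emptyset$. Parametrize the contracting collars by $\bd N\times[-1,0]$, with $\bd N=\{t=0\}$, and put $t=-1$ on the rest of $N$. Using the flow of $\nabla t/|\nabla t|^2$, we may assume that $g=\phi^2dt^2+g_t$ on the collar. Set
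\[
N_\infty=N\cup\big(\bd N\times[0,\infty)\big),\qquad N_R=\{t\le R\}.
\]
Extend $\phi$ and $g_t$ smoothly and invariantly, with $\phi=1$ and $g_t=g_0$ for $t\ge1$. Call the resulting metric $\hat g$. Gradients below refer to $\hat g$.

Write the area element of $g_t$ as $e^u\,d\mu_0$, where $d\mu_0$ is that of $g_0$. The mean curvature vector of a slice is $-\phi^{-2}(\bd_tu)\,\bd_t$. Therefore
\begin{equation}\label{u}
\bd_tu<0\ \text{ for }t<0,\qquad u=0\text{ and }\nabla u=0\ \text{ at }t=0,\qquad u=0\ \text{ for }t\ge1.
\end{equation}
In particular the function $u_-$, equal to $u$ for $t\le0$ and to $0$ for $t\ge0$, is of class $C^1$.

For a function $v$ on the collar and cylinder that equals $u$ near $t=-1$, define
\[
h_v=e^{2(v-u)/n}\,\hat g,
\]
extended by $g$ to the rest of $N$. In this metric the slices have area element $e^v\,d\mu_0$. Their mean curvature vector is thus a positive multiple of $-(\bd_tv)\,\bd_t$.

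Let $DN_R$ be the double of $N_R$. We extend $t$ and the metrics to it by reflection, and call $\{t=R\}$ the \emph{mirror}.

\begin{lemma}\label{confine}
For each $\Lambda>0$ there is $\eta\in(0,\frac12)$ with the following property. Let $R\ge1/\eta$. Let $v\ge-1$ be a function on $\bd N\times[-1,R]$ such that $h_v$ is smooth on $DN_R$ and
\begin{equation}\label{profile}
v=u\ \text{ for }t\le-\eta,\qquad \bd_tv<0\ \text{ for }t<R,\qquad|\nabla(v-u_-)|\le\eta.
\end{equation}
Then every connected minimal hypersurface of area at most $\Lambda$ in $(DN_R,h_v)$ lies either in the mirror or in $\{t<-\eta\}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $R_k,v_k,\Gamma_k$ with $\eta_k\to0$. For $-1<\tau<R_k$, the boundary of $\{t\ge\tau\}$ is strictly mean convex, so $\min_{\Gamma_k}t\ne\tau$. Since $\Gamma_k$ is not in the mirror, it meets $\{t=-1\}$. After a reflection, it does so in the first copy of $N$.

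Put $\psi_k=v_k-u$. In terms of $\hat g$, minimality of $\Gamma_k$ means that
\begin{equation}\label{stationary}
\int_{\Gamma_k}\big(\divergence_{\Gamma_k}X+\langle X,\nabla\psi_k\rangle\big)\,e^{\psi_k}=0\qquad\text{for all vector fields }X.
\end{equation}
The $\psi_k$ are uniformly bounded below and have uniformly bounded gradients. So the $\hat g$-areas of the $\Gamma_k$ are uniformly bounded, and so are their $\hat g$-mean curvature vectors $(\nabla\psi_k)^\perp$. The manifolds $(DN_{R_k},\hat g)$ have uniformly bounded geometry. The monotonicity formula therefore bounds the diameters of the connected sets $\Gamma_k$, and for large $k$ they lie in a fixed compact subset of $N_\infty$.

By Allard's compactness theorem \cite{All}, a subsequence converges to an integral varifold $V$. By monotonicity it also converges to $Z=\spt V$ in the Hausdorff sense. Hence $Z$ is compact and connected, it meets $\{t=-1\}$, and $t_0:=\max_Zt\ge0$.

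Since $\psi_k\to u_--u$ in $C^1_{\rm loc}$, we can pass to the limit in \eqref{stationary}. So $V$, with the same multiplicities, is stationary for $h_{u_-}$. Whether $t_0=0$ or $t_0>0$, this metric is smooth up to the boundary on $\{t_0-\epsilon<t\le t_0\}$ for small $\epsilon$, and $\{t=t_0\}$ is minimal. By Theorem \ref{SW}, some connected component of $\{t=t_0\}$ is an open and closed subset of $Z$. This is impossible, because $Z$ is connected and meets $\{t=-1\}$.
\end{proof}

\subsection{Strict gaps between widths}

We again allow $U=M$. Fix a minimal $G$-hypersurface $\Gamma_0\subset U$, possibly empty, that is a local $G$-boundary. Let $\mc M$ be the set of minimal $G$-hypersurfaces $D\subset U$ such that
\begin{equation}\label{defM}
U\cap\spt(\Gamma_0+\bd\Omega)\subset D\qquad\text{for some }\Omega\in\mc C^G(M)\text{ with }\Omega\subset U.
\end{equation}
Note that $\Gamma_0\in\mc M$. Let $S$ be the set of sums $\sum m_i|\Gamma_i|$, where the $\Gamma_i$ are the $G$-components of a single member of $\mc M$ and the $m_i\ge0$ are integers.

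\begin{theorem}\label{gaps}
Suppose that $\mc M$ is finite. There are numbers $\Lambda_q=qA+o(q)$ such that, for every $q\geq1$, one can find $w_1,\dots,w_q\in S$ with
\[
w_{p+1}>w_p+A\quad(1\le p<q),\qquad w_q\le\Lambda_q.
\]
\end{theorem}

\begin{proof}
The set $S$ is \emph{locally finite}: it has finitely many points in each bounded interval.

\medskip
\noindent\textbf{Case 1: $U=M$.}
Take $w_p=\omega_p(M,g)$. By Theorem \ref{minmax} and \eqref{support}, we have $w_p\in S$ and $w_p=o(p)$. It remains to prove $w_{p+1}>w_p$.

Choose a small tube $Q$ about an orbit, and a smooth invariant function $f\ge0$ with $f=1$ on $Q$, such that $\spt f$ misses every member of $\mc M$. Let $g^s=(1+sf)^{2/n}g$ for $s>0$. By the relative isoperimetric inequality, an invariant set $\Omega$ dividing $Q$ has perimeter at least some $c>0$ in $Q$. Hence $\mf M_{g^s}(\Gamma_0+\bd\Omega)\ge\mf M_g(\Gamma_0+\bd\Omega)+cs$, and Lemma \ref{divide}(a) gives
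\begin{equation}\label{bump}
\omega_{p+1}(M,g^s)\ge w_p+cs.
\end{equation}

By Theorem \ref{minmax}(b), along some sequence $s\to0$ the varifolds $V_{p+1,g^s}$ converge to one whose support belongs to $\mc M$. By monotonicity, their supports eventually miss $\spt f$. They are then $g$-minimal and belong to $\mc M$, so $\omega_{p+1}(M,g^s)\in S$. These widths converge to $w_{p+1}$ and $S$ is locally finite, so they eventually equal $w_{p+1}$. Now \eqref{bump} gives $w_{p+1}>w_p$.

\medskip
\noindent\textbf{Case 2: $U\neq M$.}
Let $E_1,\dots,E_k$ be the sides of $U$, with $|E_1|=A$. Let $\omega_q^0$ be the $q$-th width of $(M,g)$ in the trivial class, and put
\[
\Lambda_q=qA+1+2\big(\omega^0_q+|\Gamma_0|+|\bd N|\big).
\]
This is $qA+o(q)$ by Theorem \ref{minmax}(c). Fix $q$, and take $\eta$ from Lemma \ref{confine} with $\Lambda=2\Lambda_q$.

\medskip
\noindent\textbf{Step 1.} \emph{A metric whose ends are wider than $\bd N$.}

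Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. By \eqref{u}, the function $\chi(t/\epsilon)u$ is nonnegative and nonincreasing in $t$. It tends to $u_-$ in $C^1$ as $\epsilon\to0$, because $u=O(t^2)$ and $|\nabla u|=O(|t|)$. Fix $\epsilon<\eta/2$ with $|\nabla(\chi(t/\epsilon)u-u_-)|\le\eta/3$.

Choose a smooth $b:\mb R\to[0,2]$ with $b=0$ on $(-\infty,-\eta]$, $b'<0$ on $[-\eta/2,1)$, and $b=1$ on $[1,\infty)$. Set
\[
v=\chi(t/\epsilon)\,u+\delta\,b(t),\qquad h=h_v.
\]
For $-1\le t\le-\eta/2$ the first summand equals $u$, and $\bd_tu$ has a negative upper bound there. We can therefore fix $\delta>0$ so small that
\[
\bd_tv<0\ \text{ for }t<1,\qquad|\nabla(v-u_-)|\le\tfrac23\eta,\qquad e^{2\delta}\le2,\qquad e^{2\delta}qA\le qA+1.
\]
On $\{t\ge1\}$ the metric $h$ is a product, with cross-sections of areas $e^\delta|E_i|$. Define
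\[
w_p=\lim_{R\to\infty}\omega_p(N_R,h).
\]
The limit exists in $[0,\infty]$, since the widths are nondecreasing in $R$.

\medskip
\noindent\textbf{Step 2.} \emph{The two inequalities.}

Take a $q$-sweepout $(\Omega_x)$ of $M$. Passing to the $q$-skeleton preserves $\lambda^q\neq0$, so assume $\dim X\le q$. Since $S^q$ is $(q-1)$-connected, there is an odd continuous map $x\mapsto F_x$ from $\widetilde X$ to the unit sphere in the space of real polynomials of degree at most $q$. The sets
\[
(\Omega_x\cap U)\ \cup\ \bigcup_{i=1}^k E_i\times\{t\in(0,R):F_x(t+iR)>0\}
\]
form a $q$-sweepout of $N_R$. In $\{0<t<R\}$, each boundary consists of at most $q$ slices $E_i\times\{t\}$, each of $h$-area at most $e^{2\delta}A$. In $N$, it is contained in the union of $\bd\Omega_x$ and $\bd N$, and there $h$-area is at most twice $g$-area. Taking the infimum over $(\Omega_x)$ gives $w_q\le\Lambda_q$.

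Next let $R\ge1$, and apply both parts of Lemma \ref{divide} to $Q=E_1\times(R,R+\ell)$. Restricting the resulting $p$-sweepouts to $N_R$, we get
\[
\omega_{p+1}(N_{R+\ell},h)\ge\omega_p(N_R,h)+e^\delta A-C/\ell.
\]
Letting $R,\ell\to\infty$ gives $w_{p+1}\ge w_p+e^\delta A>w_p+A$ for $p<q$.

\medskip
\noindent\textbf{Step 3.} \emph{We have $w_p\in S$ for $p\le q$.}

Let $\rho$ be smooth, with $\rho=0$ on $(-\infty,0]$, $\rho'>0$ on $(0,1)$, and $\rho=1$ on $[1,\infty)$. Fix a parameter $\sigma\in(0,1)$, and put
\[
v_R=v-\sigma\rho(t/R),\qquad h_R=h_{v_R}.
\]
For large $R$, the function $v_R$ satisfies the hypotheses of Lemma \ref{confine}. Moreover $h_R\le h$, and $h_R\to h$ uniformly on each fixed $N_{R_0}$. Since $\omega_p(N_{R_0},h_R)\le\omega_p(N_R,h_R)\le w_p$ for $R\geq R_0$, it follows that
\begin{equation}\label{limit}
\lim_{R\to\infty}\omega_p(N_R,h_R)=w_p.
\end{equation}

The group $G\times\mb Z_2$ acts isometrically on the closed manifold $(DN_R,h_R)$, the second factor by reflection. Condition \eqref{star} holds, because every orbit has the dimension of an orbit in $U$. The double of $\Gamma_0$ misses the mirror, so it is a local $(G\times\mb Z_2)$-boundary. Invariant sets in $DN_R$ are the doubles of invariant sets in $N_R$, and they have no perimeter on the mirror. So the $p$-th width of the double is $2\omega_p(N_R,h_R)\le2\Lambda_q$.

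Let $V$ attain this width, by Theorem \ref{minmax}(a). By Lemma \ref{confine}, $\spt V$ consists of a $G$-hypersurface $D\subset U\cap\{t<-\eta\}$, its reflection, and some $G$-components of the mirror. Near $D$ we have $h_R=g$, so restricting \eqref{support} to $U$ shows that $D\in\mc M$. The $G$-components of the mirror have areas $e^{\delta-\sigma}|E_i|$. Therefore
\[
\omega_p(N_R,h_R)\in S+e^{-\sigma}S',\qquad\text{where }S'=\Big\{\tfrac12e^\delta\sum_i n_i|E_i|:n_i\in\mb Z_{\ge0}\Big\}.
\]
The set $S+e^{-\sigma}S'$ is locally finite and independent of $R$. By \eqref{limit}, it contains $w_p$.

Thus for every $\sigma\in(0,1)$ we can write $w_p=s+e^{-\sigma}s'$ with $(s,s')\in S\times S'$. Neither $w_p$ nor the countable set $S\times S'$ depends on $\sigma$. Hence one pair $(s,s')$ serves two different values of $\sigma$. This forces $s'=0$, and so $w_p\in S$.
\end{proof}

\section{Proof of Main Theorem}

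Throughout this section, $\alpha\in\mc H^G(M;\mb Z_2)$ is a class with only finitely many minimal realizations. The empty hypersurface counts as a realization of the trivial class.

\subsection{A single cut}

Call a minimal $G$-hypersurface a \emph{carrier} if some union of its $G$-components realizes $\alpha$. Carriers exist by Lemma \ref{minimizer}.

Suppose a carrier has $r$ $G$-components. Taking classes of unions of them defines a homomorphism $\mb Z_2^r\to\widetilde{\mc H}$ whose image contains $\alpha$. So $\alpha$ has at least $2^r/\#\widetilde{\mc H}$ minimal realizations. By Lemma \ref{finite}, \emph{the number of $G$-components of a carrier is bounded}.

Consider all pairs $(B,U)$ such that
\begin{itemize}
\item $B$ is a union of $G$-components of some carrier;
\item $U$ is a $G$-component of $M\setminus B$ whose sides are all contracting.
\end{itemize}
One such pair is $(\emptyset,M)$. Fix a pair for which $B$ has the largest possible number of $G$-components. Let $\mc D$ be the set of minimal $G$-hypersurfaces $D\subset U$ for which $B\cup D$ is a carrier.

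\begin{proposition}\label{core}
Every nonempty $D\in\mc D$ is $G$-connected. If it is $(G,2)$-sided, then it is a $G$-component of a minimal realization of $\alpha$.
\end{proposition}

\begin{proof}
By the bound on carriers, $D$ lies in a member of $\mc D$ that is maximal under inclusion. If that member is $G$-connected, it equals $D$. So we may assume that $D$ is maximal. Call the $G$-components of $U\setminus D$ \emph{chambers}. They contain no nonempty minimal $G$-hypersurface, since one could be added to $D$.

Each chamber $W$ has a side $E_W$ that is not contracting, for otherwise $(B\cup D,W)$ would contradict the choice of $(B,U)$. This side lies over $D$, because the sides of $U$ are contracting. By Lemma \ref{chamber}, all other sides of $W$ are contracting and have smaller area than $E_W$.

Among the sides lying over $D$, take one of largest area, and let $\Gamma$ be the $G$-component of $D$ beneath it. Every side over $\Gamma$ has this largest area, so it must be the side $E_W$ of the chamber $W$ to which it belongs. Let $U'$ be the union of $\Gamma$ and the chambers adjacent to it. Then $U'$ is a $G$-component of the complement of $B\cup(D\setminus\Gamma)$, and all its sides are contracting. The choice of $(B,U)$ forces $D=\Gamma$.

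If $\Gamma$ is $(G,2)$-sided, its two sides belong to different chambers, since a chamber has only one non-contracting side. Let $W$ be one of the two. Its mod $2$ boundary $\bd W$ contains $\Gamma$ and lies in $B\cup\Gamma$. Let $\Sigma\subset B\cup\Gamma$ realize $\alpha$. Then $\Sigma$ and $\Sigma+\bd W$ are minimal realizations of $\alpha$, and one of them contains $\Gamma$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (i) fails and that (ii) fails for $\alpha$. Take $B$, $U$ and $\mc D$ as above. By Proposition \ref{core}, $\mc D$ is finite.

Choose a carrier $C\supset B$. Then $C\setminus B\subset U$, since a $G$-component of $C\setminus B$ outside $U$ could be added to $B$ without changing $U$. Let $\Sigma\subset C$ realize $\alpha$, and put $\Gamma_0=\Sigma\cap U$. As a union of $G$-components of $\Sigma$, it is a local $G$-boundary. Define $\mc M$ and $S$ from $U$ and $\Gamma_0$ as in Section 3.

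If $D$ and $\Omega$ satisfy \eqref{defM}, then the cycle $\Sigma+\bd\Omega\in\alpha$ is supported in $B\cup D$. Hence $B\cup D$ is a carrier. This shows $\mc M\subset\mc D$. So $\mc M=\{D_1,\dots,D_J\}$ is finite, its nonempty members are $G$-connected, and
\[
S=\bigcup_{j=1}^J|D_j|\,\mb Z_{\ge0}.
\]
Since $S$ is locally finite, there is $\kappa>0$ such that
\[
S\cap(rA,\,rA+\kappa)=\emptyset\qquad\text{for }r=1,\dots,J.
\]

Apply Theorem \ref{gaps} with $q=mJ+1$, where $m$ is a large integer. Among any $J+1$ consecutive terms $w_p,\dots,w_{p+J}$, two lie in the same progression, say $w_i$ and $w_{i+r}$. Their difference belongs to $S$ and is strictly greater than $rA$, so it is at least $rA+\kappa$. The remaining $J-r$ increments exceed $A$. Hence $w_{p+J}-w_p\ge JA+\kappa$. Summing over $m$ consecutive blocks gives
\[
m(JA+\kappa)\le w_q\le(mJ+1)A+o(m),
\]
which is false for large $m$.
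\end{proof}

\begin{remark}\label{sharper}
The failure of (i) was used only to make $\mc D$ finite. So whenever $\alpha$ has finitely many minimal realizations, $\mc D$ is infinite. By Proposition \ref{core}, infinitely many of its members are $(G,1)$-sided and occur in no minimal realization of $\alpha$. It follows that $B$ itself contains a realization, and this realization misses all of them. Any two of them meet, since otherwise their union would be a member of $\mc D$ that is not $G$-connected.
\end{remark}

\end{document}
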